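\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}[definition]{Condition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}

\title{A short proof of the blow-up theorem\\ for actions of graded unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
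\maketitle

\begin{abstract}
Fix an algebraically closed field $\Bbbk$ of characteristic zero, and let a graded unipotent group $\hat U=U\rtimes\mathbb G_m$ act linearly on a projective $\Bbbk$-scheme. Qiao proved that, under the Weak Unipotent Upstairs condition, one explicit blow-up produces the condition on stabilisers required by the $\hat U$-theorem. We give a short proof of this result, with the same centre and for arbitrary projective schemes. The functions needed on the blow-up are ratios of minors of the infinitesimal action of $\hat U$, rather than of $U$. These minors generate an invariant ideal, and this observation replaces the original computation in the universal enveloping algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Consider a unipotent group $U$ and a one parameter subgroup $\lambda:\mathbb G_m\to\mathrm{Aut}(U)$ whose weights $w_1>\cdots>w_n$ on $\fu:=\mathrm{Lie}(U)$ are positive, and put $\hat U:=U\rtimes_\lambda\mathbb G_m$. A linear action of $\hat U$ on a projective variety $X$ singles out an open subset $X^0_{\min}$, which $\lambda$ contracts onto a fixed locus $Z_{\min}$. The $\hat U$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK18}, \cite{BDHK16} constructs a projective geometric quotient of $X^0_{\min}\setminus UZ_{\min}$, under a condition on unipotent stabilisers. When the condition fails, \cite{BDHK16} and \cite{HJ21} use a sequence of blow-ups.

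Qiao \cite{Qia22} extended the $\hat U$-theorem to projective schemes, where the condition becomes the local freeness of certain sheaves (Condition \ref{CDRS}). The main result of that paper, \cite[Theorem 3.10]{Qia22}, achieves this condition by a single blow-up, starting from a much weaker one (Condition \ref{WUU}). New constructions of the quotients have since appeared in \cite{Mod25} and \cite{HHJ26}, under hypotheses on unipotent stabilisers. For the blow-up theorem, the original proof is the only one known to us.

That proof reduces to finding functions which have prescribed derivatives and lie in the ideal $J$ of the centre. Membership in $J$ is the difficult point, since the centre is a scheme theoretic image. In \cite[Lemma 3.9]{Qia22} the functions are defined recursively, and are then differentiated by all Poincar\'e--Birkhoff--Witt monomials of the relevant weight. This takes a second recursion, two identities in free associative algebras, and a description of $J$ by differential operators \cite[Section 3.5]{Qia22}.

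Our proof adds one row to the matrix of the infinitesimal action of $U$, namely the Euler vector field of $\lambda$. The minors of a suitable size of the enlarged matrix generate an invariant ideal. To see that this ideal lies in $J$ it therefore suffices to look along $Z_{\min}$, where the new row vanishes (Lemma \ref{key}). The required functions are among these minors (Lemma \ref{cramer}). The argument needs no induction on the weights, no enveloping algebra and no Lie brackets.

Several ingredients come from earlier work. The centre, and the plan of computing two Fitting ideals on each affine chart, are those of \cite{Qia22}; our functions also turn out to be the ones used there (Remark \ref{comparison}). Stabilisers in $\hat U$ already define the centres in \cite{BDHK16}. Minors of a matrix of derivations were used for unipotent quotients by Greuel and Pfister \cite{GP93}, and applying Cramer's rule after blowing up a Fitting ideal is a classical method of flattening \cite{RG71}. Our contribution is to use the minors containing the Euler row, and the invariance of the ideal of minors, to dispose of membership in $J$.

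In Section \ref{actions} we fix notation and compute the relevant Fitting ideals along $Z_{\min}$. In Section \ref{blowup} we prove the blow-up theorem (Theorem \ref{main}), including the description of the charts, which is stated without proof in \cite[Section 3.3]{Qia22}. For completeness we then derive the quotients (Corollary \ref{quotients}). No result of \cite{Qia22} is assumed.

\section{Infinitesimal actions of \texorpdfstring{$\hat U$}{U-hat}}\label{actions}

Schemes are of finite type over $\Bbbk$, and points are closed points. Groups act on functions by $(h.g)(p)=g(h^{-1}p)$, and similarly on sections. The subspace of $\lambda$-weight $w$ in a representation $V$ is written $V_w$. Put
\[
r_i:=\dim\fu_{w_i},\qquad \fu_i:=\fu_{w_1}\oplus\cdots\oplus\fu_{w_i},\qquad \hat\fu:=\mathrm{Lie}(\hat U)=\fu\oplus\Bbbk\theta .
\]
Thus $\fu_{w_i}$ is a weight space, while $0=\fu_0\subseteq\cdots\subseteq\fu_n=\fu$ is a filtration. The \emph{Euler element} $\theta\in\mathrm{Lie}(\mathbb G_m)$ has weight zero, and we normalise it so that $\theta.g=wg$ for functions $g$ of weight $-w$. The Lie algebra $\hat\fu$ acts on functions by derivations, and
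\begin{equation}\label{equivariance}
h.(\eta.g)=(\mathrm{Ad}_h\eta).(h.g),\qquad h\in\hat U,\ \eta\in\hat\fu .
\end{equation}
In particular, if $\eta$ and $g$ are weight vectors, the weight of $\eta.g$ is the sum of their weights.

\subsection{Fitting ideals and stabilisers}

Let $A$ be a $\Bbbk$-algebra, $V$ a vector space of dimension $r$, and $\phi:M\to V^*\otimes A$ a map of $A$-modules. For $s\geq0$, the Fitting ideal $\Fit_{r-s}(\phi):=\Fit_{r-s}(\coker\,\phi)$ is generated by the determinants
\[
\det\big(\langle\xi_\mu,\phi(\omega_\nu)\rangle\big)_{1\leq\mu,\nu\leq s},\qquad \xi_\mu\in V,\ \omega_\nu\in M,
\]
the empty determinant being $1$. These ideals commute with localisation, so they are defined for sheaves.

\begin{proposition}[{\cite[Tag 0C3G]{Stacks}}]\label{fitting}
A coherent sheaf $\mathcal Q$ on a scheme $Y$ is locally free of rank $k$ exactly when $\Fit_{k-1}(\mathcal Q)=0$ and $\Fit_k(\mathcal Q)=\cO_Y$.
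\end{proposition}

Suppose that $\hat U$ acts on $Y$. The infinitesimal action of $\fu_i$ is the map $\Omega_{Y/\Bbbk}\to\fu_i^*\otimes\cO_Y$ sending $\mathrm dg$ to $(\xi\mapsto\xi.g)$. Write $\mathcal K_i$ for its kernel. Its restriction to $\mathcal K_{i-1}$ is a map
\begin{equation}\label{phi}
\phi_i:\mathcal K_{i-1}\to(\fu_i/\fu_{i-1})^*\otimes\cO_Y=\fu_{w_i}^*\otimes\cO_Y .
\end{equation}
For a point $p\in Y$, the stabiliser $\Stab_{\fu_i}(p)$ consists of the $\xi\in\fu_i$ with $(\xi.g)(p)=0$ for all functions $g$ defined near $p$.

\subsection{Affine schemes}

Let $\hat U$ act on $\Spec(A)$, where $A$ has no positive weights. Then $A_0$ consists of $\hat U$-invariants and $A_{<0}$ is an ideal. We write $\equiv$ for congruence modulo $A_{<0}$.

\begin{definition}
An \emph{$i$-block of size $s$} is a determinant $\det(\xi_\mu.g_\nu)_{1\leq\mu,\nu\leq s}\in A_0$ with all $\xi_\mu\in\fu_{w_i}$ and all $g_\nu\in A_{-w_i}$.
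\end{definition}

\begin{lemma}\label{blocks}
With $A$ as above:
\begin{itemize}
\item[(1)] For weight vectors $\eta\in\hat\fu$ and $g\in A$ we have $\eta.g\equiv0$, unless $\eta\in\fu_{w_i}$ and $g\in A_{-w_i}$ for some $i$.
\item[(2)] The $i$-blocks of size $s$ lie in $\Fit_{r_i-s}(\phi_i)$, and they generate it modulo $A_{<0}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\eta.g\not\equiv0$, the weights of $\eta$ and $g$ add up to zero. Since $\theta.A_0=0$, this gives (1).

If $g\in A_{-w_i}$, then $\fu_{i-1}.g\subseteq A_{>0}=0$, so $\mathrm dg\in\mathcal K_{i-1}$. Hence the blocks lie in the Fitting ideal. Conversely, $\Omega_{A/\Bbbk}$ is generated by differentials of weight vectors. So $\Fit_{r_i-s}(\phi_i)$ is contained in the ideal generated by the $s\times s$ determinants $\det(\xi_\mu.g_\nu)$ with $\xi_\mu\in\fu_{w_i}$ and $g_\nu$ weight vectors. By (1), each of these is an $i$-block or is $\equiv0$.
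\end{proof}

\subsection{Projective schemes}

Let $\hat U$ act on a projective scheme $X$ with an ample linearisation $L$. Take $m>0$ sufficiently divisible, so that $H^0(X,L^m)$ generates $\bigoplus_{d\geq0}H^0(X,L^{md})$. As in \cite[Section 2.3]{Qia22},
\[
X^0_{\min}=\bigcup_fX_f,\qquad f\in H^0(X,L^m)\text{ of maximal weight},
\]
and $Z_{\min}\subseteq X^0_{\min}$ is the closed subscheme of $X$ cut out by the other weight spaces of $H^0(X,L^m)$. The letter $f$ will always denote a section of maximal weight. Each $X_f$ is affine and $\hat U$-stable, the ring $A=\cO(X_f)$ has no positive weights, and $A_{<0}$ is the ideal of $Z_{\min}\cap X_f$. If $X^0_{\min}\neq\emptyset$, then some $f$ is not nilpotent, so replacing $m$ by a multiple changes neither $X^0_{\min}$ nor $Z_{\min}$.

From now on $\phi_i$ denotes the map \eqref{phi} for $Y=X^0_{\min}$. The aim of the blow-up is the following condition.

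\begin{condition}[{CDRS, \cite[Condition 2.26]{Qia22}}]\label{CDRS}
Each of $\coker(\phi_1),\dots,\coker(\phi_n)$ is locally free of constant rank on $X^0_{\min}$.
\end{condition}

\section{Blow-up}\label{blowup}

After an example, we recall the hypothesis and the centre from \cite{Qia22}. The new steps are Lemmas \ref{key} and \ref{cramer}.

\subsection{An example with two grading weights}

This affine example is only for orientation. Let $A=\Bbbk[a_1,a_2,b,g_1,g_2]$, where $g_1,g_2$ have weights $-2,-1$ and the other variables have weight zero. Let $U=\mathbb G_a^2$ act by
\[
\xi_1=a_1\frac{\partial}{\partial g_1},\qquad \xi_2=bg_2\frac{\partial}{\partial g_1}+a_2\frac{\partial}{\partial g_2}.
\]
The ideal $I=(a_1a_2,g_1,g_2)$ cuts out the $\lambda$-fixed points with non-trivial stabiliser in $U$. The ideal $J$ to be blown up is the largest $U$-stable ideal in $I$. We want $c_1\in J$ such that $\xi_1.(c_1/a_1a_2)$ is a non-zero constant. The obvious candidate $a_2g_1$ is not in $J$, because $\xi_2^2.(a_2g_1)=a_2^2b\notin I$. Now apply $\xi_1,\xi_2$ and also $\theta$ to $g_1,g_2$:
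\[
\begin{pmatrix}a_1&0\\ bg_2&a_2\\ 2g_1&g_2\end{pmatrix}.
\]
Up to sign, the $2\times2$ minors are $a_1a_2$, $c_1=2a_2g_1-bg_2^2$ and $c_2=a_1g_2$. They generate a $U$-stable ideal inside $I$, so they lie in $J$. Moreover $\xi_1.c_1=2a_1a_2$ and $\xi_2.c_2=a_1a_2$. The Euler row has supplied the missing term $-bg_2^2$.

\subsection{The Weak Unipotent Upstairs condition}

Return to $(X,L)$, with $X^0_{\min}\neq\emptyset$, and put
\[
k_i:=\min\{k\geq0:\Fit_k(\phi_i)\neq0\},\qquad s_i:=r_i-k_i,\qquad N:=s_1+\cdots+s_n .
\]

\begin{condition}[{\cite[Condition 3.2]{Qia22}}]\label{WUU}
Some point $z\in Z_{\min}$ has $\dim\Stab_{\fu_i}(z)=k_1+\cdots+k_i$ for every $i$.
\end{condition}

Let $v_1\geq\cdots\geq v_N$ be the list in which each $w_i$ occurs $s_i$ times.

\begin{definition}
A \emph{frame} on $X_f=\Spec(A)$ is a choice of $\xi_\mu\in\fu$ of weight $v_\mu$ and $g_\mu\in A$ of weight $-v_\mu$, for $1\leq\mu\leq N$. Its \emph{determinant} is $a:=\det(\xi_\mu.g_\nu)\in A_0$.
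\end{definition}

The entry $\xi_\mu.g_\nu$ vanishes when $v_\mu>v_\nu$, so this matrix is block triangular. Hence the frame determinants are exactly the products $a_1\cdots a_n$ in which $a_i$ is an $i$-block of size $s_i$.

\begin{lemma}\label{point}
If $z\in X_f$ is as in Condition \ref{WUU}, then some frame determinant on $X_f$ is non-zero at $z$.
\end{lemma}

\begin{proof}
The ideal $A_{<0}$ vanishes at $z$. By Lemma \ref{blocks}(1), $\Stab_{\fu_i}(z)$ is therefore the direct sum, over $j\leq i$, of the left kernels of the pairings
\[
\fu_{w_j}\times A_{-w_j}\to\Bbbk,\qquad(\xi,g)\mapsto(\xi.g)(z).
\]
So the $j$th pairing has rank $r_j-k_j=s_j$, and some $j$-block of size $s_j$ is non-zero at $z$. Take the product over $j$.
\end{proof}

\subsection{Centre of the blow-up}

Let $Z\subseteq Z_{\min}$ be the closed subscheme cut out by $\prod_i\Fit_{k_i}(\phi_i)$. The \emph{centre} $\overline C\subseteq X$ is the scheme theoretic image of the action map $U\times Z\to X$. As $\lambda$ acts trivially on $Z$, it is also the scheme theoretic image of $\hat U\times Z\to X$. Such images commute with flat base change \cite[Tag 081I]{Stacks}, so $\overline C$ is $\hat U$-stable, and on $X_f=\Spec(A)$ the ideals of $Z$ and $\overline C$ are
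\[
I:=A_{<0}+\prod_{i=1}^n\Fit_{k_i}(\phi_i),\qquad J:=\ker\big(A\to\cO(U)\otimes A\to\cO(U)\otimes A/I\big).
\]
Evaluating at the identity of $U$ gives $J\subseteq I$. Any $U$-stable ideal $F\subseteq I$ lies in $J$, since the coaction maps $F$ into $\cO(U)\otimes F$. By Lemma \ref{blocks}(2),
\begin{equation}\label{I}
I=A_{<0}+(\text{frame determinants}).
\end{equation}

\begin{lemma}\label{key}
For any $\eta_1,\dots,\eta_N\in\hat\fu$ and $g_1,\dots,g_N\in A$, the determinant $\det(\eta_\mu.g_\nu)$ lies in $J$. In particular, the frame determinants lie in $J$ and generate the $A_0$-module $J_0$.
\end{lemma}

\begin{proof}
Let $F$ be the ideal generated by all the $\det(\eta_\mu.g_\nu)$. It is $\hat U$-stable by \eqref{equivariance}, so it suffices to show $F\subseteq I$.

By multilinearity we may take the $\eta_\mu$ and $g_\nu$ to be weight vectors. If the determinant is $\equiv0$, it lies in $I$. Otherwise some term of its expansion is $\not\equiv0$. By Lemma \ref{blocks}(1), this term matches the rows with the columns in such a way that each pair lies in some $\fu_{w_i}\times A_{-w_i}$. Sorting the pairs by weight makes the matrix block triangular. Up to sign, the determinant is then $a_1\cdots a_n$, where $a_i$ is an $i$-block of some size $s_i'$ and $\sum s_i'=N=\sum s_i$. If $s_i'>s_i$ for some $i$, then $a_i\in\Fit_{r_i-s_i'}(\phi_i)=0$ by the definition of $k_i$. If not, then $s_i'=s_i$ for all $i$, so $a_1\cdots a_n$ is a frame determinant and lies in $I$.

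The last assertion follows from $F\subseteq J\subseteq I$ and \eqref{I}.
\end{proof}

\begin{lemma}\label{cramer}
Given a frame with determinant $a$, let $c_\mu$ be the determinant obtained from $a$ on replacing $\xi_\mu$ by $\theta$. Then $c_\mu\in J$, it has weight $-v_\mu$, and
\[
\xi_\kappa.c_\mu=v_\mu\delta_{\kappa\mu}\,a\qquad\text{whenever }v_\kappa=v_\mu .
\]
\end{lemma}

\begin{proof}
Lemma \ref{key} gives $c_\mu\in J$. Let $D_{\mu\nu}$ be the cofactors of the matrix $(\xi_\mu.g_\nu)$. Then $D_{\mu\nu}$ has weight $v_\nu-v_\mu$, so $c_\mu=\sum_\nu v_\nu g_\nu D_{\mu\nu}$ has weight $-v_\mu$. We have $g_\nu\equiv0$, and $\xi_\kappa.g_\nu\equiv0$ unless $v_\nu=v_\kappa$. Therefore
\[
\xi_\kappa.c_\mu\equiv\sum_\nu v_\nu(\xi_\kappa.g_\nu)D_{\mu\nu}\equiv v_\kappa\sum_\nu(\xi_\kappa.g_\nu)D_{\mu\nu}=v_\kappa\delta_{\kappa\mu}\,a .
\]
When $v_\kappa=v_\mu$, both ends have weight zero, so they are equal.
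\end{proof}

\begin{remark}\label{comparison}
By Cramer's rule, the $c_\mu$ solve the block triangular system $\sum_\mu c_\mu(\xi_\mu.g_\nu)=a\,(\theta.g_\nu)$. Solving it by back substitution gives the recursion of \cite[Lemma 3.9]{Qia22}; in the notation used there, the $c_\mu$ are the functions $\big(\prod_{i'<i}a^{(i')}\big)b^{(i)}_\nu$. Lemma \ref{key} takes the place of the calculation which shows that they lie in $J$.
\end{remark}

\subsection{Charts of the blow-up}

Let $\pi:\tilde X\to X$ be the blow-up along $\overline C$, with exceptional divisor $E$. For positive integers $x,y$, the action of $\hat U$ lifts to $\tilde L_{x,y}:=\pi^*L^x\otimes\cO(-yE)$, and this bundle is ample when $x/y$ is large. Fix any pair for which $\tilde L:=\tilde L_{x,y}$ is ample, so that $\tilde X^0_{\min}$, $\tilde Z_{\min}$ and the maps $\tilde\phi_i$ on $\tilde X^0_{\min}$ are defined.

We use two standard facts about blow-ups.
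\begin{itemize}
\item For $a\in J$, the locus $\tilde X_{f,a}\subseteq\pi^{-1}(X_f)$ where $a$ generates $\cO(-E)$ is the spectrum of the subring $A[J/a]\subseteq A[1/a]$ \cite[Tags 0804 and 07Z3]{Stacks}.
\item If $\mathcal J$ is the ideal sheaf of $\overline C$, the natural map $\mathcal J^d\to\pi_*\cO(-dE)$ is an isomorphism for $d\gg0$ \cite[Th\'eor\`eme 2.3.1]{EGA}.
\end{itemize}
If $a$ has weight zero, then $\tilde X_{f,a}$ is $\hat U$-stable and $A[J/a]$ has no positive weights.

\begin{lemma}\label{charts}
Under Condition \ref{WUU}, $\tilde X^0_{\min}$ is the union $W$ of the charts $\tilde X_{f,a}$ with $a$ a frame determinant on $X_f$, and it is not empty.
\end{lemma}

\begin{proof}
A $\lambda$-stable affine open subset whose ring has no positive weights contains a point $q$ if and only if it contains $\lim_{t\to0}\lambda(t)q$. Both $W$ and $\tilde X^0_{\min}$ are unions of such subsets, so it suffices to compare their $\lambda$-fixed points.

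For a fixed point $p$, let $\wt_p(M)$ be the weight on the fibre at $p$ of a linearised line bundle $M$. Any section of $M$ which is a weight vector and is non-zero at $p$ has this weight. Let $m\omega$ be the maximal weight of $H^0(X,L^m)$, and put
\[
\alpha(p):=\wt_p(\pi^*L)-\omega,\qquad\beta(p):=\wt_p(\cO(-E)).
\]
Then $\alpha(p)=0$ if and only if $\pi(p)$ lies in some $X_f$. In that case, $\beta(p)=0$ if and only if an element of $J_0$ generates $\cO(-E)$ at $p$. By Lemma \ref{key}, it follows that $p\in W$ if and only if $\alpha(p)=\beta(p)=0$. By Lemma \ref{point}, the point $z$ lies outside $\overline C$, and its preimage is a fixed point in $W$.

For $d$ sufficiently divisible, $\tilde L^d$ is globally generated, and the weights of
\[
H^0(\tilde X,\tilde L^d)=H^0(X,L^{dx}\otimes\mathcal J^{dy})\subseteq H^0(X,L^{dx})
\]
are at most $dx\omega$. Hence every fixed point satisfies
\begin{equation}\label{inequality}
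x\alpha(p)+y\beta(p)\leq0 .
\end{equation}
Equality holds over $z$. So the maximal weight is $dx\omega$, and $p\in\tilde X^0_{\min}$ if and only if equality holds at $p$. Finally, \eqref{inequality} is valid for every pair giving an ample bundle, in particular for $(ex\pm1,ey)$ with $e\gg0$. Equality for $(x,y)$ thus gives $\pm\alpha(p)\leq0$, and so is equivalent to $\alpha(p)=\beta(p)=0$.
\end{proof}

\subsection{Statement and proof of the main theorem}

\begin{theorem}[{\cite[Theorem 3.10]{Qia22}}]\label{main}
Suppose that $\hat U$ acts on a projective $\Bbbk$-scheme $X$ with an ample linearisation $L$, and that Condition \ref{WUU} holds. Let $(\tilde X,\tilde L)$ be the blow-up along $\overline C$, linearised as above. For each $1\leq i\leq n$, the sheaf $\coker(\tilde\phi_i)$ on $\tilde X^0_{\min}$ is locally free of rank $k_i$. In particular $(\tilde X,\tilde L)$ satisfies Condition \ref{CDRS}.
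\end{theorem}

\begin{proof}
By Lemma \ref{charts} we may work on $\Spec(B)$, where $B=A[J/a]$ and $a$ is the determinant of a frame.

The ideal $\Fit_{k_i-1}(\tilde\phi_i)$ becomes zero in $B[1/a]=A[1/a]$, because $\tilde\phi_i$ agrees there with $\phi_i$. Since $B\subseteq A[1/a]$, this ideal is zero.

By Lemma \ref{cramer}, $t_\mu:=c_\mu/(v_\mu a)$ is an element of $B$ of weight $-v_\mu$. As $a$ is invariant, $\xi_\kappa.t_\mu=\delta_{\kappa\mu}$ whenever $v_\kappa=v_\mu=w_i$. Thus $1\in B$ is an $i$-block of size $s_i$, and $\Fit_{k_i}(\tilde\phi_i)=B$ by Lemma \ref{blocks}(2). Proposition \ref{fitting} finishes the proof.
\end{proof}

\begin{remark}
The proof uses only that the centre is $\hat U$-stable and that its ideal on each $X_f$ lies between $F$ and $I$, where $F$ is the ideal of minors in Lemma \ref{key}. The theorem therefore holds for every centre with these properties. One of them is the scheme theoretic closure of the determinantal subscheme of $X^0_{\min}$ defined by the ideals $F$.
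\end{remark}

The functions $t_\mu$ also give the quotients directly. The method here is known: one takes successive slices, as in \cite{GP93}, \cite{BDHK16}, \cite{Qia22}, and works relative to the fixed locus, as in \cite{Mod25}, \cite{HHJ26}. We need the slice lemma \cite[Lemma 4.7.5]{Dix96}: if $\xi$ is a locally nilpotent derivation of a commutative $\Bbbk$-algebra $R$ and $\xi.t=1$, then $R$ is the polynomial ring $(\ker\xi)[t]$.

\begin{corollary}[{\cite[Corollary 3.11]{Qia22}}]\label{quotients}
In the setting of Theorem \ref{main}, $\tilde X^0_{\min}$ has a quasi-projective universal geometric quotient by $U$. The subset $\tilde X^0_{\min}\setminus U\tilde Z_{\min}$ is open and has a projective universal geometric quotient by $\hat U$.
\end{corollary}

\begin{proof}
Keep the chart $\Spec(B)$. Since $B_{>0}=0$, we have $\xi_\kappa.t_\mu=\delta_{\kappa\mu}$ for all $\kappa\leq\mu$, and each $\xi_\mu$ is locally nilpotent.

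If $g\in B$ is killed by all the $\xi_\kappa$ of weight at least $w_i$, then it is killed by $\fu_i$. Indeed, $\fu_{i-1}.g=0$ by induction on $i$. For $\xi\in\fu_{w_i}$, the function $\xi.g$ is then the minor of $\tilde\phi_i$ with rows $\xi_\kappa,\xi$ and columns $\mathrm dt_\kappa,\mathrm dg$, where $\kappa$ runs over the indices with $v_\kappa=w_i$. So it lies in $\Fit_{k_i-1}(\tilde\phi_i)=0$.

Let $B^{(\mu)}$ be the common kernel of $\xi_1,\dots,\xi_\mu$. By the previous paragraph $B^{(N)}=B^U$, and $B^{(\mu-1)}$ is killed by the brackets $[\xi_\kappa,\xi_\mu]$, whose weights exceed $v_\mu$. Hence $\xi_\mu$ preserves $B^{(\mu-1)}$, and the slice lemma gives $B^{(\mu-1)}=B^{(\mu)}[t_\mu]$. So $B$ is the polynomial ring $B^U[t_1,\dots,t_N]$, and $B^U$ is finitely generated. The $\xi_\mu$ are related to the $\partial/\partial t_\mu$ by a unitriangular matrix. Consequently $(S\otimes_{B^U}B)^U=S$ for every $B^U$-algebra $S$. Also, all orbits in a geometric fibre $\mathbb A^N$ of $\Spec(B)\to\Spec(B^U)$ are open in it, so the fibre is one orbit. This universally open surjection is therefore a universal geometric quotient.

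The inclusions of the weight zero subrings glue to an affine $\hat U$-invariant morphism $\rho:\tilde X^0_{\min}\to\tilde Z_{\min}$, which sends $q$ to $\lim_{t\to0}\lambda(t)q$. Each chart is the preimage of its intersection with $\tilde Z_{\min}$. Thus $\mathcal B:=(\rho_*\cO)^U$ is a graded algebra of finite type over $\mathcal B_0=\cO_{\tilde Z_{\min}}$, and its relative spectrum is the quotient by $U$. It is quasi-projective because $\tilde Z_{\min}$ is projective. The image of $\tilde Z_{\min}$ in this quotient is the vertex $\mathbb V(\mathcal B_{<0})$, so $U\tilde Z_{\min}$ is the preimage of the vertex and is closed. The complement of the vertex has the projective scheme $\mathrm{Proj}\big(\bigoplus_{d\geq0}\mathcal B_{-d}\big)$ as a universal geometric quotient by $\mathbb G_m$. Composing the two quotients gives the result.
\end{proof}

\end{document}
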